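\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\sM}{\sigma_{Mrv}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Optimal Bernstein and Bennett inequalities for additive functionals of Markov chains and for mixing sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Bennett's inequality for bounded additive functionals of geometrically ergodic Markov chains, together with a matching lower bound. The sub-Gaussian term is the asymptotic variance with the sharp constant. The range parameter does not grow with the sample size, and is determined by the variance and a mixing time. We then drop the Markov property. Bounded, exponentially strongly mixing sequences satisfy Bernstein's inequality with the true variance, the sharp constant and a single factor $\log n$. A stationary example shows that in this generality the factor cannot be reduced. These results improve inequalities of Lema\'nczyk and of Merlev\`ede, Peligrad and Rio.
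\end{abstract}

\section{Introduction}

Let $(\Upsilon_n)_{n\ge0}$ be a Markov chain with transition function $P$ on a countably generated space $\mathcal X$. We always assume that it is $\psi$-irreducible and aperiodic, with invariant probability measure $\pi$. We write $\P_\mu$ and $\P_x$ for its law with initial distribution $\mu$ and $\delta_x$. We put $\|\mu-\nu\|=\sup_B|\mu(B)-\nu(B)|$ and $\log(\cdot)=\ln(\cdot\vee e)$.

The chain is \textbf{geometrically ergodic} if $\|P^k(x,\cdot)-\pi\|\le G(x)\rho^k$ for all $x,k$, with $\rho<1$ and a finite function $G$. We call $T\ge1$ a \textbf{mixing time} for $\mu$ if for all $k\ge0$,
\begin{equation}\label{eq:T}
\|\mu P^k-\pi\|\le2e^{-k/T},\qquad \beta(k):=\int\|P^k(y,\cdot)-\pi\|\,\pi(dy)\le2e^{-k/T}.
\end{equation}
For a geometrically ergodic chain one can choose $\rho$ and $G$ with $\pi(G)<\infty$ (see \cite{NT}). Then $T=2\log(G(x)+\pi(G))/(1-\rho)$ is a mixing time for $\delta_x$.

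For a bounded measurable $f$ with $\E_\pi f=0$ we study the tails of $S_n=\sum_{i=0}^{n-1}f(\Upsilon_i)$. The asymptotic variance of these sums is
\[
\sM^2=\Var_\pi f(\Upsilon_0)+2\sum_{i\ge1}\Cov_\pi(f(\Upsilon_0),f(\Upsilon_i)).
\]
We first give our main result in the form that is easiest to compare with earlier work.

\begin{theo}[Bernstein inequality for Markov chains]\label{main}
Let the chain be geometrically ergodic, let $x\in\mathcal X$ and let $T$ be a mixing time for $\delta_x$. For every bounded measurable $f\ne0$ with $\E_\pi f=0$ and all $n\ge1$, $t>0$,
\[
\P_x(|S_n|\ge t)\le4\exp\left(-\frac{t^2}{2n\sM^2+CT\|f\|_\infty\,t\,\Lambda}\right),
\]
where $C$ is an absolute constant and
\[
\Lambda=\log\min\left(\frac{n\|f\|_\infty}{t},\ \frac{T\|f\|_\infty^2}{\sM^2}\right).
\]
\end{theo}

\begin{rema}
Theorem \ref{main} follows from the Bennett inequality of Theorem \ref{bennett}, which is optimal by Theorem \ref{lower}. Theorems \ref{mixing} and \ref{counter} show what remains true without the Markov property.
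\end{rema}

For Markov chains we use regeneration \cite{AN,N} and the one-dependent martingale differences of \cite{L}. Splitting these into independent subsequences, or replacing their random number by a deterministic one, costs a constant factor in the variance. We avoid both steps by building a supermartingale from the transfer operator of one block. The regeneration times come from a small set of almost full measure, and this is why only $T$ enters the bound. For mixing sequences we bisect the index set according to the variance and glue the pieces by a quantile coupling.

Section 2 compares the results with the literature, Section 3 fixes the notation, and Section 4 states the results in full. Sections 5--7 contain lemmas on regeneration times, one-dependent martingale differences and mixing sums. The theorems are proved in Section 8.

\section{Discussion of the main result}

The model for our estimates is the following inequality (see \cite[Chapter 2]{BLM}). Let $h(x)=(1+x)\ln(1+x)-x$.

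\begin{theo}[Classical Bennett and Bernstein inequalities]
If $\xi_1,\dots,\xi_n$ are independent and centered, $|\xi_i|\le M$ and $\sum_i\E\xi_i^2\le V$, then for $t>0$,
\begin{equation}\label{eq:classical}
\P\Big(\sum_i\xi_i\ge t\Big)\le\exp\left(-\frac V{M^2}h\Big(\frac{Mt}V\Big)\right)\le\exp\left(-\frac{t^2}{2V+\frac23Mt}\right).
\end{equation}
\end{theo}

The closest earlier result is due to Lema\'nczyk \cite[Theorems 1.1 and 4.4]{L}. For geometrically ergodic chains he proved
\begin{equation}\label{eq:L}
\P_x(|S_n|>t)\le K\exp\left(-\frac{t^2}{32n\sM^2+\tau\|f\|_\infty\,t\log n}\right),
\end{equation}
where $K$ and $\tau$ depend on a minorization condition and on Orlicz norms of regeneration times. Theorem \ref{main} improves \eqref{eq:L} in three ways.
\begin{itemize}
\item The constant $32$ becomes $2$, the least value allowed by the Central Limit Theorem.
\item The factor $\log n$ becomes $\Lambda$. We have $\Lambda\le\log n$ whenever the bound is nontrivial, and $\Lambda$ is bounded in $n$ when $\sM>0$.
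\item The constants $K$ and $\tau$ become $4$ and $CT$. That regeneration bounds were not explicit in the mixing time was pointed out in \cite{DMNSS}.
\end{itemize}
Adamczak \cite[Section 3.3]{A} showed that $\log n$ is necessary if the coefficient of $t\|f\|_\infty$ may depend on $n$ and the chain only. This is consistent with Theorem \ref{main}, since his example uses functions whose variance tends to zero.

For strongly aperiodic chains, Adamczak and Bednorz \cite{AB} obtained the constant $2(1+\eta)$, with a linear term that contains $\log n$ and blows up as $\eta\to0$. Durmus, Moulines, Naumov and Samsonov \cite{DMNS} obtained $2\Var_\pi S_n$ by cumulants, with a correction of order $t^{5/3}$ in place of $t$. Dedecker and Gou\"ezel \cite{DG} proved a Hoeffding inequality, which ignores the variance. For additive functionals it follows from Theorem \ref{main}. Bernstein inequalities without logarithms are known under spectral gap or resolvent assumptions in $L^2(\pi)$, in general with other variance proxies \cite{HL,JSF,Lez,P,Z}. We make no such assumption.

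For exponentially strongly mixing sequences bounded by $1$, Merlev\`ede, Peligrad and Rio \cite[Theorems 1 and 2]{MPR} proved tail bounds with the exponents
\begin{equation}\label{eq:MPR}
\frac{ct^2}{n+t\log n\log\log n}\qquad\text{and}\qquad\frac{ct^2}{nv^2+1+t\log^2n}.
\end{equation}
Here $v^2=\sup_i(\Var X_i+2\sum_{j>i}|\Cov(X_i,X_j)|)$, and $c$ depends on the mixing rate. Theorem \ref{mixing} improves both bounds, and Theorem \ref{counter} shows that its logarithm is the right one. Bryc and Dembo \cite{BD} showed that exponential mixing does not imply the large deviation principle. In our example the probabilities of large deviations are not even exponentially small. To our knowledge, none of the four theorems of Section 4 was known.

We do not compute the absolute constants. We also do not treat unbounded $f$, for which we refer to \cite{AB,DMNS,L}.

\section{Notation and basic properties}

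The letters $C,c$ denote positive absolute constants that may change from line to line. Constants with subscripts are absolute and fixed. We use the Orlicz norm $\|X\|_{\psi_1}=\inf\{s>0:\E e^{|X|/s}\le2\}$, which does not increase under conditional expectation.

For $s>0$ let $\Phi_s(X)=s\ln\E e^{X/s}$. This quantity is nonincreasing in $s$, and $\Phi_s(X)\le s$ if $\|X\|_{\psi_1}\le s$. The H\"older and Markov inequalities give, for arbitrary $X,X'$,
\begin{gather}
\Phi_{s+s'}(X+X')\le\Phi_s(X)+\Phi_{s'}(X'),\label{eq:holder}\\
\P(X>\Phi_s(X)+su)\le e^{-u}.\label{eq:chernoff}
\end{gather}

For a sequence $(X_i)$, let $\alpha(k)$ be the supremum of $|\P(B\cap B')-\P(B)\P(B')|$ over all $j$, $B\in\sigma(X_i:i\le j)$ and $B'\in\sigma(X_i:i\ge j+k)$. Always $\alpha(k)\le1/4$. If real variables $U,U'$ are measurable with respect to these two $\sigma$-fields, the inequalities of Ibragimov and Davydov (see \cite[Chapter 1]{R}) give
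\begin{equation}\label{eq:cov}
|\Cov(U,U')|\le\min\left(4\alpha(k)\|U\|_\infty\|U'\|_\infty,\ C\alpha(k)^{1/2}\|U\|_4\|U'\|_4\right).
\end{equation}
The $\beta$-mixing coefficient at lag $k$ is the supremum over $j$ of the distance between the joint law of $(X_i)_{i\le j}$, $(X_i)_{i\ge j+k}$ and the product of their laws. It dominates $\alpha(k)$.

\subsection{Split chain}

Suppose that the minorization condition
\begin{equation}\label{eq:minor}
P^m(y,\cdot)\ge\delta\nu(\cdot)\qquad(y\in A)
\end{equation}
holds with $\delta>0$, $\pi(A)>0$ and a probability measure $\nu$. Given the trajectory, mark the times $(k+1)m$, $k\ge0$, independently, with probabilities
\[
\1_A(\Upsilon_{km})\,\frac{\delta\,d\nu}{dP^m(\Upsilon_{km},\cdot)}(\Upsilon_{(k+1)m}).
\]
Let $R_0<R_1<\dots$ be the marked times (they are $\tau_i+m$ in the notation of \cite{L}). Put
\[
Y_i=\Upsilon_{R_i},\qquad\ell_0=R_0/m,\qquad\ell_i=(R_i-R_{i-1})/m\quad(i\ge1).
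\]
Let $\mathcal G_i$ be generated by the trajectory and the marks up to time $R_i$, and let $\mathcal G_{-1}$ be trivial. We use two standard facts (\cite[Section 17.3]{MT}, \cite[Section 3.1]{L}).
\begin{itemize}
\item[(R1)] Given $\mathcal G_i$, the marked chain after $R_i$ is distributed as the marked chain started at $Y_i$.
\item[(R2)] $Y_i$ has law $\nu$ and is independent of $(\mathcal G_{i-1},R_i)$.
\end{itemize}
Hence $\ell_0,\ell_1,\dots$ are independent, and $\ell_1,\ell_2,\dots$ have a common law. Define
\[
N=\min\{i\ge0:R_i\ge n\},\qquad O=(R_N-n)/m.
\]
Then $N\le n$ is a stopping time for $(\mathcal G_i)$. By (R2), $Y_N$ has law $\nu$.

\subsection{Asymptotic variances}

For $i\ge1$ let $\chi_i=m^{-1}\sum_{k=R_{i-1}}^{R_i-1}f(\Upsilon_k)$. If $f$ is bounded, $\E_\pi f=0$ and $\ell_1$ has an exponential moment, then $(\chi_i)$ is centered, stationary and one-dependent. Moreover, $\E\chi_1^2+2\E\chi_1\chi_2=m^{-1}\sM^2\E\ell_1$ (see \cite[Section 3.2]{L} and \cite[Chapter 17]{MT}). Following \cite[Lemma 5.1]{L}, put
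\[
\gamma(y)=\E(\chi_1\mid Y_0=y),\qquad Z_i=\chi_i+\gamma(Y_i)-\gamma(Y_{i-1}).
\]
By (R1) and (R2), $\E(Z_i\mid\mathcal G_{i-1})=\nu(\gamma)=0$. The partial sums of $(Z_i)$ and $(\chi_i)$ differ by a term bounded in $L^2$, so their asymptotic variances agree. Thus
\begin{equation}\label{eq:var}
\E Z_1^2=m^{-1}\sM^2\,\E\ell_1.
\end{equation}

\section{Main results}

For $M>0$ let $\phi_M(\lambda)=(e^{\lambda M}-1-\lambda M)/M^2$. For $\lambda\ge0$ this is nondecreasing in $M$.

\begin{theo}[Bennett inequality for Markov chains]\label{bennett}
There is an absolute constant $C_0\ge1$ with the following property. Let $T$ be a mixing time for $\mu$, let $|f|\le1$ and $\E_\pi f=0$, and let $\sigma>0$ satisfy $\sigma\ge\sM$. Put
\begin{equation}\label{eq:M}
M=C_0T\log(T/\sigma^2),\qquad\mathcal H(n,t)=\frac{n\sigma^2}{M^2}h\Big(\frac{Mt}{n\sigma^2}\Big).
\end{equation}
Then for all $n\ge1$, $\lambda\ge0$ and $t>0$,
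\[
\E_\mu e^{\lambda S_n}\le2\exp\big(n\sigma^2\phi_M(\lambda)\big),\qquad\P_\mu(S_n\ge t)\le2e^{-\mathcal H(n,t)}.
\]
\end{theo}

Apart from the factor $2$, this is the classical bound for $n$ independent variables with variance $\sigma^2$ and range $M$. Up to an absolute constant, the exponent is optimal in $n,t,\sigma,T$ simultaneously.

\begin{theo}\label{lower}
Let $T\ge1$ and $0<\sigma^2\le e^{-8}T$. There are a finite chain, a state $x$ for which $T$ is a mixing time, and a function $f$ with $|f|\le1$, $\E_\pi f=0$ and $\sM=\sigma$, such that, in the notation \eqref{eq:M},
\[
\P_x(S_n\ge t)\ge c\,e^{-C\mathcal H(n,t)}\qquad\text{whenever }M\le t\le n/4.
\]
\end{theo}

The next result requires neither the Markov property nor stationarity.

\begin{theo}[Bernstein inequality for mixing sequences]\label{mixing}
Let $X_1,\dots,X_n$ be centered, with $|X_i|\le1$ and $\alpha(k)\le e^{-k/T}$ for all $k\ge1$, where $T\ge1$. Let $S=X_1+\dots+X_n$ and $V=\Var S$. Then for all $u,t>0$,
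\begin{gather}
\P\left(S>\sqrt{2Vu}+CTu\log(n/T)\right)\le e^{-u},\label{eq:mix1}\\
\P(S>t)\le\exp\left(-\frac{t^2}{2V+CTt\log(n/T)}\right).\label{eq:mix2}
\end{gather}
\end{theo}

One may ask whether Theorem \ref{bennett} itself holds for mixing sequences. It does not, even under stationarity and $\beta$-mixing.

\begin{theo}\label{counter}
There is a strictly stationary, centered, two-valued sequence $(X_i)_{i\in\mathbb Z}$ with $|X_i|\le1$ and with $\beta$-mixing coefficients at most $Ce^{-ck}$, such that for all $n\ge1$,
\[
\P(X_1+\dots+X_n\ge n/8)\ge\exp(-Cn/\log n).
\]
\end{theo}

\begin{rema}
For this sequence $V\le Cn$ by \eqref{eq:cov}, so \eqref{eq:mix2} bounds the same probability by $\exp(-cn/\log n)$. Hence $\log n$ in \eqref{eq:mix2} cannot be replaced by $o(\log n)$. In particular, Hoeffding's inequality fails under exponential mixing.
\end{rema}

\section{Bounds on regeneration times}

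The following lemma is a quantitative version of two classical arguments: the construction of small sets from transition densities, and Kendall's renewal theorem (see \cite[Sections 5.2 and 15.1]{MT}).

\begin{lema}\label{regen}
If $T$ is a mixing time for $\mu$, then \eqref{eq:minor} holds with $T\le m\le CT$ and with $A,\delta,\nu$ such that, under $\P_\mu$ and for every $n$,
\[
\|\ell_0\|_{\psi_1}+\|\ell_1\|_{\psi_1}+\|O\|_{\psi_1}\le C.
\]
\end{lema}

\begin{proof}
Put $\varepsilon=1/200$, $r=\lceil T\ln(2/\varepsilon^3)\rceil$ and $m=2r$. Let $p(x,y)$ be a jointly measurable density of the absolutely continuous part of $P^r(x,\cdot)$ with respect to $\pi$. Since $\iint(1-p)_+\,d\pi\,d\pi=\beta(r)\le\varepsilon^3$, the set $\{p<1-\varepsilon\}$ has $\pi\otimes\pi$-measure at most $\varepsilon^2$. Let $A$ consist of those $x$ at which both sections of this set have measure at most $\varepsilon$. Then $\pi(A)\ge1-2\varepsilon$, and for $x,z\in A$,
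\[
\int p(x,y)p(y,z)\,\pi(dy)\ge(1-\varepsilon)^2(1-2\varepsilon)\ge1-4\varepsilon.
\]
So \eqref{eq:minor} holds with $\nu=\pi(\cdot\mid A)$ and $\delta=1-6\varepsilon$.

For $j\ge1$, the probabilities that $jm$ is marked under $\P_\nu$ and $\P_\mu$ are
\[
u_j=\delta\,\nu P^{(j-1)m}(A),\qquad\tilde u_j=\delta\,\mu P^{(j-1)m}(A).
\]
Put $u_0=1$, $\tilde u_0=0$ and $u_\infty=\delta\pi(A)$. Then $|u_0-u_\infty|\le8\varepsilon$ and $|u_1-u_\infty|\le2\varepsilon$. By \eqref{eq:T} and $\nu\le2\pi$, both $|u_j-u_\infty|$ and $|\tilde u_j-u_\infty|$ are at most $\varepsilon^{6(j-1)}\le\varepsilon^j$ for $j\ge2$. Therefore
\[
U(z)=(1-z)\sum_{j\ge0}u_jz^j=u_\infty+(1-z)\sum_{j\ge0}(u_j-u_\infty)z^j
\]
extends analytically to $|z|<200$, and $|U(z)-1|\le68\varepsilon<1/2$ for $|z|\le3$. The function $\tilde U$ defined in the same way from $(\tilde u_j)$ is analytic there too, and $|\tilde U(z)|\le C$ for $|z|\le3$. For $|z|<1$ the renewal equations read
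\[
\E z^{\ell_1}=1-\frac{1-z}{U(z)},\qquad\E z^{\ell_0}=\frac{\tilde U(z)}{U(z)}.
\]
The right-hand sides are analytic in a neighbourhood of $\{|z|\le3\}$ and equal $1$ at $z=1$. Hence $\ell_0,\ell_1$ are a.s.\ finite and $\E3^{\ell_0}+\E3^{\ell_1}\le C$.

Finally, $O\le\ell_0$ on $\{N=0\}$. On $\{N\ge1\}$ we sum over the value $km<n$ of $R_{N-1}$. As $\sum_i\P(R_{i-1}=km)\le1$, we get for $x\ge0$
\[
\P(O>x,\ N\ge1)\le\sum_{k<n/m}\P(\ell_1>x+n/m-k)\le C3^{-x}.\qedhere
\]
\end{proof}

\section{Bennett inequality for one-dependent martingale differences}

In this section $|f|\le1$, $\E_\pi f=0$, and the minorization is that of Lemma \ref{regen}. Since $|\chi_1|\le\ell_1$, the variables $\gamma(Y_0)$ and $Z_1$ have $\psi_1$-norms at most $C$. By \eqref{eq:var}, $\sM^2/m\le C_*$ for an absolute constant $C_*\ge1$.

The truncation level below is the one used for independent summands in \cite{K}. The Neumann series is a standard perturbation argument for Feynman--Kac operators (compare \cite{Lez,Z}), applied here to a whole block.

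\begin{lema}\label{block}
Let $a>0$ satisfy $\sM^2/m\le a\le C_*$, and let $L=\log(1/a)$. Then for $0<\lambda\le c$,
\[
\Phi_{1/\lambda+C}\Big(\sum_{i=1}^NZ_i\Big)\le\frac{na}m\Big(\frac\lambda2+C\lambda^2Le^{C\lambda L}\Big)+C.
\]
\end{lema}

\begin{proof}
Write $Z=Z_1$ and $\ell=\ell_1$. Recall that $1\le\E\ell\le C$ and $\E Z^2\le a\E\ell$. Throughout, $\lambda$ is smaller than a suitable absolute constant.

\emph{Step 1: moments.} Choose $C_1$ with $\P(|Z|>C_1L)\le2e^{-2L}$, and put $\kappa=e^{C_1\lambda L}$. Then
\begin{equation}\label{eq:mom}
\E|Z|^je^{2\lambda|Z|}\le CaL^{j-2}\kappa^2\quad(j=2,3,4),\qquad aL^2\kappa^2\le C.
\end{equation}
For the first bound, use $\E Z^2\le Ca$ on $\{|Z|\le C_1L\}$. By the Cauchy--Schwarz inequality the complement contributes at most $Ce^{-L}\le Ca$. The second bound follows from $a\le Ce^{-L}$.

For $0\le\theta\le\lambda$ put $W_i=\lambda Z_i-\theta\ell_i$, $W=W_1$, $\eta=\|e^W-1\|_2$ and
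\[
\xi=e^W-1-\lambda Z=(e^{\lambda Z}-1-\lambda Z)-e^{\lambda Z}(1-e^{-\theta\ell}).
\]
Note that $e^{\lambda Z}(1-e^{-\theta\ell})$ lies between $\theta\ell-\theta^2\ell^2/2-\lambda\theta|Z|\ell$ and $\theta\ell e^{\lambda Z}$. Taylor's formula and \eqref{eq:mom} give
\begin{gather*}
\eta\le C(\lambda\sqrt a\,\kappa+\theta)\le C\lambda,\qquad\|\xi\|_2\le C(\lambda^2\sqrt a\,L\kappa+\theta),\\
\E\xi\le(a\lambda^2/2-\theta)\E\ell+C(\lambda^3aL\kappa^2+\lambda\theta).
\end{gather*}
Consequently
\begin{equation}\label{eq:key}
\E\xi+2\eta\|\xi\|_2\le(a\lambda^2/2-\theta)\E\ell+C_2(\lambda^3aL\kappa^2+\lambda\theta).
\end{equation}
We now define $\theta$ by the equation $\theta=a\lambda^2/2+C_2(\lambda^3aL\kappa^2+\lambda\theta)$. For small $\lambda$ it satisfies
\begin{equation}\label{eq:theta}
0<\theta\le a(\lambda^2/2+C\lambda^3L\kappa^2)\le\lambda.
\end{equation}
Since $\E\ell\ge1$, the right-hand side of \eqref{eq:key} is then nonpositive. We may also assume $\eta\le1/4$.

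\emph{Step 2: a superharmonic function.} On $L^2(\nu)$ define
\[
\mathsf K\varphi(y)=\E(e^W\varphi(Y_1)\mid Y_0=y),\qquad\Delta\varphi=\mathsf K\varphi-\nu(\varphi).
\]
The variable $Y_1$ has law $\nu$ and is independent of $Y_0$. Hence $\Delta\varphi(Y_0)=\E((e^W-1)\varphi(Y_1)\mid Y_0)$, and the conditional Cauchy--Schwarz inequality gives $\|\Delta\|\le\eta$. Put $w=\sum_{k\ge0}\Delta^k1$, so that $\|w-1\|_2\le2\eta$. Since $\E(Z\mid Y_0)=0$, we have $(\Delta1)(Y_0)=\E(\xi\mid Y_0)$. Therefore
\[
\nu(w)\le1+\E\xi+2\eta\|\xi\|_2\le1,\qquad\mathsf Kw=\nu(w)+w-1\le w.
\]
We claim that $w\ge0$. The set $B=\{w<0\}$ satisfies $\nu(B)\le4\eta^2\le1/4$. As $\mathsf K$ is a positive operator, $w_-\le\1_B\mathsf Kw_-$. Thus
\[
\|w_-\|_2\le\nu(B)^{1/2}\nu(w_-)+\eta\|w_-\|_2\le(\nu(B)+\eta)\|w_-\|_2\le\tfrac12\|w_-\|_2,
\]
which proves the claim.

We also need a lower bound on $w$. We have $\nu(\sqrt w)\ge1-2\eta\ge e^{-C\lambda}$. By the conditional Cauchy--Schwarz inequality and $\mathsf Kw\le w$,
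\[
\nu(\sqrt w)^2\le w(Y_0)\,\E(e^{-W}\mid Y_0).
\]
Fix a small $c_1$ and let $\lambda\le c_1$. Jensen's inequality and $|W|\le\lambda(|Z|+\ell)$ give $\nu(w^{-c_1/\lambda})\le C\,\E e^{-c_1W/\lambda}\le C$. Since $Y_N$ has law $\nu$, the variable $\Gamma=(-\lambda^{-1}\ln w(Y_N))_+$ satisfies $\|\Gamma\|_{\psi_1}\le C$.

\emph{Step 3: optional stopping.} By (R1), $\mathcal M_i=w(Y_i)\exp(W_1+\dots+W_i)$ is a nonnegative supermartingale for $(\mathcal G_i)$. So $\E\mathcal M_N\le\nu(w)\le1$, that is, $\Phi_{1/\lambda}(\lambda^{-1}\ln\mathcal M_N)\le0$. Using $\sum_{i=1}^N\ell_i\le n/m+O$ and $\theta\le\lambda$, we get
\[
\sum_{i=1}^NZ_i\le\lambda^{-1}\ln\mathcal M_N+\frac{\theta n}{\lambda m}+\Gamma+O.
\]
The lemma follows from \eqref{eq:holder}, \eqref{eq:theta} and $\|\Gamma+O\|_{\psi_1}\le C$.
\end{proof}

\section{Bernstein inequalities for mixing sequences}

In this section $X_1,\dots,X_n$ are centered, $|X_i|\le1$, $\alpha(k)\le e^{-k}$ and $L=\log n$. Intervals are sets of consecutive integers in $[1,n]$, possibly empty. We write $S_I=\sum_{i\in I}X_i$ and $v_I=\E S_I^2$. Dyadic recursion combined with H\"older's inequality is also the scheme of \cite{MPR}, where intervals are cut by length and gaps are removed. Here we cut by variance and remove nothing.

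\begin{lema}\label{bisect}
If $I,J$ are adjacent, then $|\E S_IS_J|\le4$. If $J\subset I$, then $v_J\le v_I+16$. Every interval $I$ can be bisected repeatedly so that the $2^j$ intervals $J$ of generation $j$ satisfy
\[
v_J\le2^{-j}v_I+18,\qquad\sum_Jv_J\le v_I+8\cdot2^j.
\]
\end{lema}

\begin{proof}
By \eqref{eq:cov}, $|\E S_IS_J|\le4\sum_kke^{-k}\le4$. So $|v_{I\cup J}-v_I-v_J|\le8$, which gives the second claim. Cut $I$ after its shortest initial segment of variance at least $v_I/2$. Both parts then have variance at most $v_I/2+9$. Iterating gives the last claim.
\end{proof}

The next proof adapts the arguments of Ottaviani and Hoffmann-J\o rgensen.

\begin{lema}\label{psi}
For every interval $I$, $\|S_I\|_{\psi_1}\le C(\sqrt{v_I}+L)$.
\end{lema}

\begin{proof}
Let $q(x)$ be the maximum of $\P(|S_J|>x)$ over intervals $J\subset I$. Fix $J$, numbers $x',y>0$ and an integer $g\ge1$. Let $E_k$ be the event that $k\in J$ is the first index with $|S_{J\cap[1,k]}|>x'$, and let $E=\bigcup_kE_k$. Put $J_k=J\cap[k+g,n]$. On $E_k$ we have
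\[
x'-g-|S_{J_k}|<|S_J|\le x'+g+|S_{J_k}|.
\]
Moreover, $\P(E_k,\ |S_{J_k}|>y)\le\P(E_k)q(y)+e^{-g}$. Summing over $k$ gives
\begin{align*}
\P(E)&\le\P(|S_J|>x'-y-g)+\P(E)q(y)+ne^{-g},\\
\P(|S_J|>x'+y+g)&\le\P(E)q(y)+ne^{-g}.
\end{align*}
Let $x_0=4\sqrt{v_I+16}$, so that $q(x_0)\le1/16$ by Chebyshev's inequality. For $x>0$ take $x'=x+x_0+g$. The first inequality with $y=x_0$ gives $\P(E)\le2q(x)+2ne^{-g}$. The second with $y=x$ then gives
\[
q(2x+x_0+2g)\le2q(x)^2+3ne^{-g}.
\]
Define $x_{j+1}=2x_j+x_0+2\lceil2^{j+1}+\ln(24n)\rceil$. By induction $q(x_j)\le\frac14e^{-2^j}$, and $x_j\le C2^j(x_0+L+j)$. Therefore
\[
q\big(C2^j(\sqrt{v_I}+L)\big)\le e^{-2^j}
\]
whenever $2^j\le n$. For $2^j>n$ the left-hand side vanishes. The lemma follows.
\end{proof}

\begin{lema}\label{small}
There is $C_3$ such that $\Phi_s(S_I)\le v_I/(2s)+CL$ whenever $s\ge C_3(\sqrt{v_I}+L)$.
\end{lema}

\begin{proof}
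Put $\lambda=1/s$ and $e(J)=\ln\E e^{\lambda S_J}-\lambda^2v_J/2$. Bisect $I$ as in Lemma \ref{bisect}, down to the first generation $d\ge0$ with $2^{-d}v_I\le L^2$. Let $w_j=\sqrt{2^{-j}v_I}+L$. By Lemmas \ref{bisect} and \ref{psi}, the sum over any subinterval of an interval of generation $j$ has $\psi_1$-norm at most $Cw_j$. Also $\lambda w_j\le1/C_3$, and we take $C_3$ large. In generation $d$, Taylor's formula gives $e(J)\le C\lambda^3L^3$.

Let $J$ belong to generation $j<d$, with parts $J',J''$. Put $U=S_{J'}$ and $U'=S_{J''}$, and consider the entire function
\[
F(z)=\Cov(e^{zU},e^{zU'})=z^2\,\E UU'+O(z^3),
\]
where $\Cov$ is extended bilinearly. Obtain $U_0,U_0'$ from $U,U'$ by deleting from each the $g=\lceil4L\rceil$ terms nearest to the cut (all terms, if there are fewer). Then
\[
F(z)=\Cov(e^{zU}-e^{zU_0},e^{zU'}-e^{zU_0'})+\Cov(e^{zU_0},e^{zU'})+\Cov(e^{zU}-e^{zU_0},e^{zU'_0}).
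\]
Let $|z|=r:=c/w_j$, with $c$ so small that the four exponentials have $L^4$-norms at most $C$. Since $rg\le C$, we have $|e^{zU}-e^{zU_0}|\le Crg|e^{zU_0}|$, and likewise for $U'$. So the first covariance is at most $Cr^2L^2$ in modulus. By \eqref{eq:cov}, the other two are at most $Ce^{-g/2}\le Cn^{-2}\le Cr^2$. We have $\lambda\le r/2$, so Cauchy's estimates give
\[
|F(\lambda)-\lambda^2\E UU'|\le Cr^2L^2(\lambda/r)^3\le C\lambda^3L^2w_j.
\]
The number $D=\E e^{\lambda U}\,\E e^{\lambda U'}$ lies in $[1,1+C\lambda w_j]$, and $|\E UU'|\le4$. Hence
\begin{align*}
e(J)-e(J')-e(J'')&=\ln\big(1+F(\lambda)/D\big)-\lambda^2\E UU'\\
&\le F(\lambda)/D-\lambda^2\E UU'\le C\lambda^3L^2w_j.
\end{align*}
We sum over all generations. Since $2^d\le1+2v_I/L^2$, and $w_j\le2\sqrt{2^{-j}v_I}$ for $j<d$,
\[
e(I)\le C\lambda^3\Big(2^dL^3+L^2\sum_{j<d}2^jw_j\Big)\le C\lambda^3L(v_I+L^2)\le C\lambda L.
\]
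Dividing by $\lambda$ finishes the proof.
\end{proof}

The last lemma uses a quantile coupling, a familiar device for strongly mixing variables (see \cite[Chapter 5]{R}).

\begin{lema}\label{glue}
For adjacent intervals $I,J$ and all $s>0$,
\[
\Phi_{s+4}(S_{I\cup J})\le\Phi_s(S_I)+\Phi_s(S_J)+CL.
\]
\end{lema}

\begin{proof}
Let $I$ precede $J$. Put $U=S_I+S_J$, and let $U^*$ be a sum of independent copies of $S_I$ and $S_J$. For an integer $g\ge1$, let $S'$ be $S_J$ without its first $g$ terms, so that $|S_J-S'|\le g$. For every $t$,
\begin{align*}
\P(U>t+2g+1)&\le\sum_{k=-n}^n\P(\lceil S_I\rceil=k,\ S'>t+g+1-k)\\
&\le\sum_{k=-n}^n\P(\lceil S_I\rceil=k)\,\P(S_J>t+1-k)+3ne^{-g}\\
&\le\P(U^*>t)+3ne^{-g}.
\end{align*}
Realize $U$ and $U^*$ as nondecreasing functions of one uniform variable. Then the events $\{U>t+2g+1\}$ and $\{U^*>t\}$ are nested, so $\P(U^*\le t,\ U>t+2g+1)\le3ne^{-g}$. Summing over the possible values $t$ of $\lceil U^*\rceil$ gives
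\[
\P(U-U^*>2g+2)\le9n^2e^{-g}.
\]
Hence $\Phi_4(U-U^*)\le CL$. Now apply \eqref{eq:holder} and $\Phi_s(U^*)=\Phi_s(S_I)+\Phi_s(S_J)$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{bennett}--\ref{counter}}

\subsection{Proof of Theorems \ref{bennett} and \ref{main}}

Take the minorization from Lemma \ref{regen}, and put $a=\sigma^2/m$ and $L=\log(1/a)$. For $\sigma^2\ge C_*m$ the number $M$ does not depend on $\sigma$, while the asserted bounds increase with $\sigma$. So we may assume $a\le C_*$. Splitting $S_n$ into blocks gives
\[
\frac{S_n}m\le\sum_{i=1}^NZ_i+\big(\ell_0+O+\gamma(Y_0)-\gamma(Y_N)\big),
\]
and the bracket has $\psi_1$-norm at most $C$. By Lemma \ref{block} and \eqref{eq:holder}, for $0<\lambda\le c$,
\[
\Phi_{1/\lambda+C_4}(S_n/m)\le\frac{na}m\Big(\frac\lambda2+C\lambda^2Le^{C\lambda L}\Big)+C_4.
\]
Substitute $\lambda=y/(1-C_4y)$, which is at most $y+2C_4y^2$ for small $y$. We obtain a constant $c_2\le(\ln2)/C_4$ such that for $0<y\le c_2$,
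\[
\ln\E_\mu e^{yS_n/m}\le\frac{na}m\Big(\frac{y^2}2+Cy^3Le^{CyL}\Big)+\ln2.
\]
Comparison of Taylor coefficients shows that $\phi_B(y)\ge y^2/2+By^3e^{By/4}/6$. Hence, for $B=C_5L$ with $C_5$ large and $0\le y\le c_2$,
\begin{equation}\label{eq:mgf}
\E_\mu e^{yS_n/m}\le2\exp\Big(\frac{na}m\phi_B(y)\Big).
\end{equation}
For $y>c_2$ we have $a\phi_B(y)/y\ge aBc_2^2e^{Bc_2/4}/6\ge1$ if $C_5$ is large, because $ae^L\ge1$. In this range \eqref{eq:mgf} follows from $S_n\le n$. So \eqref{eq:mgf} holds for all $y\ge0$.

Now $\frac{na}m\phi_B(\lambda m)=n\sigma^2\phi_{Bm}(\lambda)$, and $Bm\le C_0T\log(T/\sigma^2)$ for a suitable $C_0$. This proves the first inequality of Theorem \ref{bennett}. The second follows from Markov's inequality with $\lambda=M^{-1}\ln(1+Mt/(n\sigma^2))$.

For Theorem \ref{main}, assume by homogeneity that $\|f\|_\infty=1$. Apply Theorem \ref{bennett} to $f$ and $-f$ with $\sigma^2=\sM^2+Tt/n$. Then $\log(T/\sigma^2)\le\Lambda$ and $2n\sigma^2=2n\sM^2+2Tt$. It remains to use the second inequality in \eqref{eq:classical}. \qed

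\subsection{Proof of Theorem \ref{lower}}

The example is a finite variant of the one in \cite[Section 3.3]{A}. Let $\ell=\lceil\frac T4\ln(T/\sigma^2)\rceil$. Then $2T\le\ell\le\frac T2\ln(T/\sigma^2)$ and $\ell\le M\le C\ell$. The states are $x=0$ and $(\pm,i)$ for $1\le i\le\ell$. From $0$ the chain stays put with probability $1-p$, and jumps to each of $(\pm,1)$ with probability $p/2$. It then runs deterministically through $(\pm,2),\dots,(\pm,\ell)$ and returns to $0$. Put $f(0)=0$ and $f(\pm,i)=\pm1$.

The cycles between visits to $0$ are i.i.d., so $\sM^2=p\ell^2/(1+p\ell)$. Choose $p$ so that this equals $\sigma^2$. Then
\[
\sigma^2\le p\ell^2\le2\sigma^2,\qquad q:=p\ell\le\sigma^2/T\le e^{-2\ell/T}.
\]
Every state $y$ satisfies $P^\ell(y,\{0\})\ge1-q$. Hence $\|P^k(y,\cdot)-\pi\|\le q^{\lfloor k/\ell\rfloor}\le e^{-k/T}$ for $k\ge\ell$. For $k<\ell$, both $P^k(0,\cdot)$ and $\pi$ give mass at least $1-q$ to $0$. So $\|P^k(0,\cdot)-\pi\|\le q$ and $\beta(k)\le2q$. Thus \eqref{eq:T} holds with $\mu=\delta_0$.

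Let $k=\lceil t/\ell\rceil\le2t/\ell$, $n'=\lfloor n/2\rfloor$ and $j=\max(k,\lfloor n'p\rfloor)$. Then $j\ell\le n/2$. If at least $j$ of the first $n'$ steps taken from $0$ start an excursion, then the first $j$ excursions are fully counted in $S_n$. The signs $\epsilon_i$ of the excursions are independent, symmetric, and independent of their timing. Therefore
\[
\P_0(S_n\ge t)\ge\tfrac12\,\P(\mathrm{Bin}(n',p)\ge j)\,\P(\epsilon_1+\dots+\epsilon_j\ge k).
\]

Suppose first that $k\le n'p$. The binomial probability is at least $1/2$, since a binomial median is at least the integer part of the mean. By the standard lower bound for Rademacher sums, the last probability is at least $ce^{-Ck^2/j}$. Here $k^2/j\le Ct^2/(n\sigma^2)\le C\mathcal H(n,t)$, because $Mt/(n\sigma^2)\le C$ in this case.

Suppose now that $k>n'p$, so that $j=k$. The product of the two probabilities is at least
\[
(n'p/k)^k(1-p)^{n'}2^{-k}\ge\exp\Big(-C\frac tM\log\frac{Mt}{n\sigma^2}\Big).
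\]
In this case $Mt/(n\sigma^2)\ge c$, so the right-hand side is at least $e^{-C\mathcal H(n,t)}$. \qed

\subsection{Proof of Theorem \ref{mixing}}

Group the variables into consecutive blocks of length $\lceil2T\rceil$ (the last may be shorter), and divide the block sums by $\lceil2T\rceil$. The new variables are bounded by $1$. Their mixing coefficients are at most $\min(1/4,e^{-2(k-1)})\le e^{-k}$. So it suffices to prove \eqref{eq:mix1} for $T=1$, in the setting of Section 7. We may assume $V>0$.

For $u\le1$, Cantelli's inequality gives $\P(S>\sqrt{2Vu})\le1/(1+2u)\le e^{-u}$. For $u>1$ put
\[
s=\max\big(\sqrt{V/(2u)},\,12C_3L\big).
\]
Let $d\ge0$ be the least integer with $2^{-d}V\le(s/(2C_3))^2$. Then $2^d\le1+CV/s^2\le Cu$, and $d\le CL$ because $V\le n^2$. Bisect $[1,n]$ as in Lemma \ref{bisect}. The intervals $J$ of generation $d$ satisfy $C_3(\sqrt{v_J}+L)\le s$. Apply Lemma \ref{glue} at each of the $2^d-1$ cuts, and then Lemma \ref{small}. This gives
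\[
\Phi_{s+4d}(S)\le\sum_J\Phi_s(S_J)+CL2^d\le\frac{V+8\cdot2^d}{2s}+CL2^d\le\frac V{2s}+CLu.
\]
By \eqref{eq:chernoff}, with probability at least $1-e^{-u}$,
\[
S\le\frac V{2s}+(s+4d)u+CLu\le\sqrt{2Vu}+CLu.
\]
This proves \eqref{eq:mix1}. To deduce \eqref{eq:mix2}, note that for any $b>0$ the number $u=t^2/(2V+2bt)$ satisfies $\sqrt{2Vu}+bu\le t$. \qed

\subsection{Proof of Theorem \ref{counter}}

We perturb a sequence of fair coins by signed measures which favour long runs of ones, but vanish once a long enough stretch of coordinates is summed out. The resulting expansion has the form of a one-dimensional polymer model. The main task is to prove that it is positive.

\emph{Step 1: construction.} For a large integer $\ell_*$ put $\kappa=\ln\ell_*$ and
\[
a(x)=x/\log x,\qquad b(x)=\kappa x/\log^2x,\qquad z(x)=e^{-\kappa a(x)}.
\]
Choose $\ell_*$ so large that $\sum_{\ell\ge\ell_*}\ell e^{-b(\ell)}\le1/8$ and the following hold for all $\ell\ge\ell_*$.
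\begin{itemize}
\item[(a)] An interval of length $\ell$ can be cut into $q\ge2$ intervals, called cells, with lengths between $8a(\ell)$ and $9a(\ell)$. Then $q\le(\ln\ell)/8$, so $4^q\le\ell$.
\item[(b)] $3\ell\le e^{b(\ell)/2}$, and $6b(x)\le b(\ell)/2$ for $1\le x\le9a(\ell)$.
\item[(c)] $a(x)\le x/\ln\ell+\ell/\ln^2\ell$ for $1\le x\le\ell$.
\end{itemize}
To see (c), use $a(x)\le\sqrt\ell$ for $x\le\sqrt\ell$. For larger $x$, use $a(x)-x/\ln\ell=x\ln(\ell/x)/(\ln x\ln\ell)$ and $x\ln(\ell/x)\le\ell/e$. We fix the cells in a translation-invariant way.

For finite intervals $I\subset\mathbb Z$ we define signed measures $\omega_I,Q_I$ on $\{0,1\}^I$ by induction on $|I|$. Let $\delta_I$ be the point mass at the all-ones configuration $1_I$. Let $\omega_I$ be uniform if $|I|=1$, and zero if $1<|I|<\ell_*$. Put
\[
\omega_I=z(|I|)\bigotimes_{B\text{ cell of }I}(\delta_B-Q_B)\quad(|I|\ge\ell_*),\qquad Q_I=\sum\omega_{J_1}\otimes\dots\otimes\omega_{J_r}.
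\]
The sum is over all partitions of $I$ into nonempty intervals, and $Q_\emptyset=1$. By induction, $\omega_I$ has total mass $0$ for $|I|>1$, and $Q_I$ has total mass $1$. If $I$ is cut into consecutive nonempty intervals $I_1,I_2$, then
\begin{equation}\label{eq:cut}
Q_I=Q_{I_1}\otimes Q_{I_2}+\sum_JQ_{J^-}\otimes\omega_J\otimes Q_{J^+}.
\end{equation}
Here $J\subset I$ runs over the intervals meeting both $I_1$ and $I_2$, and $J^-,J^+$ are the parts of $I$ to the left and right of $J$. There are fewer than $\ell$ such $J$ of length $\ell$.

\emph{Step 2: positivity.} We prove by induction on $n=|I|\ge1$ that $Q_I\ge0$ and that, for every cut,
\begin{gather}
\tfrac12Q_{I_1}\otimes Q_{I_2}\le Q_I\le e^{6b(n)}Q_{I_1}\otimes Q_{I_2},\label{eq:ind1}\\
Q_I(1_I)\ge z(n)/n.\label{eq:ind2}
\end{gather}
For $n<\ell_*$ the measure $Q_I$ is uniform and $z(n)\le e^{-n}$, so the claims hold.

Let $n\ge\ell_*$. Take an interval $J$ from \eqref{eq:cut} of length $\ell\ge\ell_*$, and write $J_i=J\cap I_i$ and $b=b(\ell)$. Expanding the product gives
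\[
\omega_J=z(\ell)\sum_{\mathcal D}(-1)^{|\mathcal D|}\Pi_{\mathcal D},\qquad\Pi_{\mathcal D}=\bigotimes_{B\in\mathcal D}Q_B\otimes\bigotimes_{B\notin\mathcal D}\delta_B,
\]
where $\mathcal D$ runs over the $2^q$ sets of cells of $J$. Fix $\mathcal D$ with $j$ elements. Removing these cells from $J_1$ and $J_2$ leaves at most $j+2$ intervals $R$, of total length at most $\ell-8ja(\ell)$. By \eqref{eq:ind2}, (b) and (c), each of them satisfies
\[
\delta_R\le Q_R/Q_R(1_R)\le\exp(\kappa|R|/\ln\ell+2b)\,Q_R.
\]
The product of these factors is at most $z(\ell)^{-1}e^{(4-6j)b}$.

If the cut falls inside a cell $B\in\mathcal D$, we split $Q_B$ by the upper bound in \eqref{eq:ind1}. By (b) this costs a factor at most $e^{b/2}$. We now have a product of at most $q+1$ measures of the form $Q_R$. Merging them by the lower bound in \eqref{eq:ind1} costs at most $2^q$. Thus
\[
z(\ell)\Pi_{\mathcal D}\le2^qe^{(9/2-6j)b}\,Q_{J_1}\otimes Q_{J_2}.
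\]
The negative terms in $\omega_J$ have $j\ge1$, and $4^q\le e^{b/2}$. Hence
\[
-e^{-b}\,Q_{J_1}\otimes Q_{J_2}\le\omega_J\le e^{5b}\,Q_{J_1}\otimes Q_{J_2}.
\]
Insert this in \eqref{eq:cut}, and use $Q_{J^-}\otimes Q_{J_1}\le2Q_{I_1}$ and $Q_{J_2}\otimes Q_{J^+}\le2Q_{I_2}$. We find that $Q_I$ lies between the multiples of $Q_{I_1}\otimes Q_{I_2}$ with coefficients
\[
1-4\sum_{\ell\ge\ell_*}\ell e^{-b(\ell)}\ge\tfrac12\qquad\text{and}\qquad1+4n^2e^{5b(n)}\le e^{6b(n)}.
\]
This proves \eqref{eq:ind1}, and with it $Q_I\ge0$.

For a cell $B$, the lower bound in \eqref{eq:ind1} shows that the first coordinate is $0$ with $Q_B$-probability at least $1/4$. So $1-Q_B(1_B)\ge1/4$. In particular all the numbers $\omega_J(1_J)$ are nonnegative, and
\[
Q_I(1_I)\ge\omega_I(1_I)\ge4^{-q}z(n)\ge z(n)/n.
\]
This completes the induction.

\emph{Step 3: stationarity and mixing.} Let $i$ be the last point of $I_1$ in \eqref{eq:cut}, and sum out all coordinates at distance less than $g$ from $i$. If $9a(|J|)\le g$, the cell of $J$ containing $i$ is summed out entirely, so the term of $J$ vanishes. Every other term, with $|J|=\ell$, has total variation at most $2^qz(\ell)\le\ell z(\ell)$. So on the remaining coordinates the distance between $Q_I$ and $Q_{I_1}\otimes Q_{I_2}$ is at most
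\[
\varepsilon(g)=\sum_{\ell\ge\ell_*:\ 9a(\ell)>g}\ell^2z(\ell)\le Ce^{-g/18}.
\]
Consequently, extending $I$ on one side changes the marginal of $Q_I$ on a finite set $F$ by at most $\varepsilon(g)$, provided $\mathrm{dist}(F,\mathbb Z\setminus I)>g$. So the finite-dimensional marginals converge as $I\uparrow\mathbb Z$. The limit is the law of a sequence $(\xi_i)_{i\in\mathbb Z}$, which is stationary because the construction commutes with translations.

Under each $Q_I$, the joint law of the coordinates $\le i-g$ and $\ge i+g$ is within $\varepsilon(g)$ of a product measure. It is therefore within $3\varepsilon(g)$ of the product of its own marginals. This bound passes to the limit, so the $\beta$-mixing coefficient of $(\xi_i)$ at lag $2g$ is at most $3\varepsilon(g)$.

Finally, two applications of \eqref{eq:ind1} show that the law of $(\xi_i)_{i\in I}$ dominates $\frac14Q_I$ for every interval $I$. Hence $\P(\xi_1=0)\ge1/8$ and, by \eqref{eq:ind2},
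\[
\P(\xi_1=\dots=\xi_n=1)\ge\frac{z(n)}{4n}\ge\exp(-Cn/\log n).
\]
The sequence $X_i=\xi_i-\E\xi_i$ has all the required properties. \qed

\end{document}
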